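\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\heading}[1]{\par\vspace*{3ex}\noindent{\bf #1}\par\nopagebreak\vspace*{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large A short proof of Elkies' characterization of $\Z^n$}
\vspace*{3ex}

\heading{Introduction.}

We give a short proof of Elkies' theorem~\cite{E1} that every integral
unimodular lattice $L\subset\R^n$ other than $\Z^n$ has a characteristic
vector of norm less than~$n$.  This is the arithmetic step in the
Seiberg--Witten proof of Donaldson's diagonalization theorem~\cite{D}.
We use Poisson summation once, and then the maximum principle for two
power series on a disc.

Elkies divides the theta series of $L$ by that of $\Z^n$ and shows that
the quotient is constant.  For this he needs two functional equations,
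a subgroup of index~3 in $\mathrm{PSL}_2(\Z)$ with its fundamental
domain and cusps, and the fact that the theta series of~$\Z$ has no zero
in the upper half-plane, which comes from the Jacobi triple product or
from contour integration.  The theorem also follows from Hecke's
structure theorem for theta series, but a footnote in~\cite{E2} points
out that this route rests on the same crucial fact about zeros.  The
proof below does without that fact, and without the group, the
fundamental domain, the cusps and the first of the two functional
equations.  It takes place in the disc $|q|<1/3$, where the triangle
inequality keeps the denominators from vanishing.

The plan of comparing $L$ with $\Z^n$ by the maximum principle and then
counting unit vectors is Elkies'.  So is the use of
identity~(\ref{shadow}), which he notes is already in the work of Conway
and Sloane~\cite{CS}.  Eighth powers are used as here by Owens and
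Strle~\cite{OS}, and the maximum principle in the variable~$q$, combined
with a fundamental domain, is a textbook way to prove a modular function
constant~\cite[Ch.~10]{SS}.  What seems to be new is to restrict the
quotient and its Poisson transform to one small disc, on which each
bounds the other.

\heading{Poisson summation and theta series.}

Let $L\subset\R^n$ be an integral unimodular lattice, that is, a lattice
equal to its dual.  The \underline{norm} of $v$ is $|v|^2=(v,v)$, and
$w\in L$ is \underline{characteristic} if $(v,w)\equiv|v|^2\bmod2$ for
all $v\in L$.  The map $v\mapsto|v|^2\bmod2$ is additive, so by
self-duality the characteristic vectors form one coset of~$2L$.  Let
$w_0$ be a shortest one, and put $m=|w_0|^2$.  For $v\in L$ we have
\[
|w_0+2v|^2=m+4\bigl((v,w_0)+|v|^2\bigr)\equiv m\bmod8 .
\]
Hence all exponents in the two theta series
\[
A_L(q):=\sum_{v\in L}(-q)^{|v|^2},\qquad
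B_L(q):=\sum_{w\in w_0+2L}q^{(|w|^2-m)/8}
\]
are nonnegative integers.  These are power series whose coefficients
grow at most polynomially, so they converge for $|q|<1$.

Poisson summation \cite[Ch.~VII, Prop.~15]{Se}, applied to a Gaussian on
the self-dual lattice~$L$, states that
\[
\sum_{v\in L}e^{2\pi i(v,z)}e^{-\pi s|v|^2}
 =s^{-n/2}\sum_{v\in L}e^{-\pi|v+z|^2/s}
\]
for $z\in\R^n$ and $s>0$.  By analytic continuation this holds whenever
$\operatorname{Re}s>0$, with the principal branch of $s^{1/2}$.  For
$z=w_0/2$ we have $e^{2\pi i(v,z)}=(-1)^{|v|^2}$, and the formula becomes
\begin{equation}\label{shadow}
A_L(e^{-\pi s})=s^{-n/2}\,e^{-\pi m/(4s)}\,B_L(e^{-2\pi/s}).
\end{equation}

For $L=\Z$ the characteristic vectors are the odd integers, so $m=1$ and
\[
A_\Z(q)=1+2\sum_{k\geq1}(-q)^{k^2},\qquad
B_\Z(q)=2+2\sum_{k\geq1}q^{k(k+1)/2}.
\]
In the disc $D=\{q:|q|<1/3\}$ each sum over~$k$ has modulus less than
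$\sum_{k\geq1}3^{-k}=1/2$.  Thus $A_\Z$ and $B_\Z$ have no zeros in~$D$.

\heading{The shortest characteristic vector.}

The characteristic vectors of $\Z^n$ are those with all coordinates odd,
so they have norm at least~$n$.  The theorem is the converse.

\vspace*{1ex}

{\bf Theorem} (Elkies).  {\sl If every characteristic vector of an
integral unimodular lattice $L\subset\R^n$ has norm at least~$n$, then
$L\cong\Z^n$.}

\vspace*{1ex}

{\sl Proof}\/: Since $m\geq n$, the functions
\[
f(q):=\left(\frac{A_L(q)}{A_\Z(q)^n}\right)^{\!8},\qquad
g(q):=q^{m-n}\left(\frac{B_L(q)}{B_\Z(q)^n}\right)^{\!8}
\]
are holomorphic on~$D$.  Divide (\ref{shadow}) for $L$ by the $n$th
power of (\ref{shadow}) for~$\Z$, and take eighth powers.  This gives
the first of the identities
\begin{equation}\label{swap}
f(e^{-\pi s})=g(e^{-2\pi/s}),\qquad g(e^{-\pi s})=f(e^{-2\pi/s}),
\end{equation}
valid whenever both arguments lie in~$D$.  The second is the first with
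$2/s$ in place of~$s$.

Let $K\subset D$ be the closed disc $|q|\leq e^{-\pi/2}=0.207\ldots$\,.
Each point of its boundary $\partial K$ is $e^{-\pi s}$ for some
$s=\frac12+iy$ with $-1\leq y\leq1$.  For such~$s$,
\[
\operatorname{Re}\frac2s=\frac1{\frac14+y^2}\geq\frac45>\frac12 ,
\]
so $e^{-2\pi/s}$ is interior to~$K$.  By (\ref{swap}), {\sl every value
that $f$ or $g$ takes on $\partial K$ is taken by the other function in
the interior of~$K$.}  Together with the maximum principle this gives
\[
\max_K|f|=\max_{\partial K}|f|\leq\max_K|g|=\max_{\partial K}|g|=|f(q_0)|
\]
for some interior point~$q_0$.  So $|f|$ attains its maximum on $K$ at
an interior point, and $f$ is constant.

If $L$ has $N$ vectors of norm~1, then $A_L=1-Nq+\cdots$ and
$A_\Z^n=1-2nq+\cdots$, so $f=1+8(2n-N)q+\cdots$.  Therefore $N=2n$.
Write these vectors as $\pm e_1,\ldots,\pm e_n$.  For $i\neq j$ the
integer $(e_i,e_j)$ has absolute value less than~1, so the $e_i$ are an
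orthonormal basis of~$\R^n$.  Every $v\in L$ has integer coordinates
$(v,e_i)$ in this basis, whence $L=\Z e_1\oplus\cdots\oplus\Z e_n$.~~QED

\vspace*{2ex}

The proof did not use the classical congruence $m\equiv n\bmod8$
\cite[Ch.~V, Thm.~2]{Se}.  That congruence sharpens the conclusion to
$m\leq n-8$ for $L\not\cong\Z^n$.

The same disc also serves in the next case, $m=n-8$, which is treated
in~\cite{E2} by Hecke's theorem.  Here no eighth powers are needed:
$F_L=A_L/A_\Z^n$ and $G_L=q^{-1}B_L/B_\Z^n$ satisfy~(\ref{swap}), and
$G_L$ has a simple pole at~0.  The lattice $E_8$ is one example, so
$G_L-cG_{E_8}$ is holomorphic on~$D$ for some constant~$c$.  The second
paragraph of the proof used only holomorphy and~(\ref{swap}), so it shows
that $F_L-cF_{E_8}$ is constant.  If $L$ has no vectors of norm~1 and
$N_2$ vectors of norm~2, then
\[
F_L=1+2nq+\bigl(N_2+2n(n+1)\bigr)q^2+\cdots,\qquad
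F_{E_8}=1+16q+384q^2+\cdots .
\]
Hence $c=n/8$, and we recover Elkies' count $N_2=2n(23-n)$ and with it
his bound $n\leq23$.

\end{document}
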